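\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Compact $G$-spaces and coset spaces]{Compact $G$-spaces, Hartman--Mycielski extensions, and embeddings into coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification.} Primary: 54H15. Secondary: 22F30, 22A05, 54E15.}

\begin{abstract}
We prove that every compact $G$-space, where $G$ is an arbitrary topological group, embeds equivariantly into a coset space $P/H$ of a topological group $P$ containing $G$. This answers a question of Megrelishvili on homogenizability. It follows that a $G$-space admits such an embedding if and only if it has an equivariant compactification. In the course of the proof we show that every uniform space embeds, together with its group of automorphisms, into a uniform space which is a coset space of its own automorphism group. In the metrizable case the Hilbert cube is known to serve as the coset space. We show that no Tychonoff cube can take its place in general, because the orthogonal group of a non-separable Hilbert space acts trivially on every Hausdorff space of countable cellularity.
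\end{abstract}

\maketitle

\section{Introduction}

The simplest actions of a topological group $P$ are those on its {\bf coset spaces} $P/H$, where $H$ is a closed subgroup. Many more are obtained by restricting such an action to a subgroup $G$ and to a $G$-invariant subset. A $G$-space $X$ is called {\bf homogenizable} if it arises in this way. Thus, there should exist a topological group $P$ containing $G$ as a topological subgroup, a closed subgroup $H$ of $P$, and a $G$-equivariant topological embedding of $X$ into $P/H$ with the quotient topology.

One necessary condition is classical. A $G$-space is said to be $G${\bf -Tychonoff} if it embeds equivariantly into a compact $G$-space. Coset spaces have this property \cite{dV}, and therefore so do all homogenizable spaces. The condition is a real restriction, by an example of Megrelishvili \cite{M88}. Whether it is sufficient comes down to the following question of Megrelishvili:
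\begin{quote}
{\it Is every compact $G$-space homogenizable?}
\end{quote}
The homogenizability of compact $G$-spaces is listed as open in the recent monograph \cite{Mbook} (Question 3.27; cf.\ also Question 3.19 there, and the survey \cite{M07}).

The positive results known to us come from two sources.
\begin{list}{$\bullet$}{}
\item Suppose $X$ embeds equivariantly into a topological group $A$ on which $G$ acts continuously by automorphisms. Then $X$ lies in the coset space $(A\rtimes G)/G$. This covers linear actions and, through the Arens--Eells embedding, isometric ones.
\item Suppose $X$ is compact and metrizable. The argument by which Uspenskij \cite{U86} proved universality of the homeomorphism group of the Hilbert cube $Q$ embeds $X$ equivariantly into $Q$; see \cite{M96,M07}. The cube is a coset space of $\Homeo(Q)$, for instance by the Effros theorem \cite{E}.
\end{list}
The first method fails for some compact $G$-spaces \cite{M96}. The second has no counterpart in uncountable weight: we will see that the orthogonal group of a non-separable Hilbert space admits no non-trivial action on any Tychonoff cube (Corollary \ref{cubes}).

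In this article we answer the question in the affirmative, with no restrictions on the group or the space. A $G$-space is homogenizable if and only if it is $G$-Tychonoff (Corollary \ref{answer}). The embedding into $P/H$ can be chosen closed, and so that it induces any prescribed compatible uniformity for which the action is bounded (Theorem \ref{main}). If $G$ and this uniformity are metrizable, then so is $P$. Zero-dimensional compact $G$-spaces turn out to be direct factors of coset spaces, and compact convex $G$-spaces are equivariant retracts of them (Corollaries \ref{zero} and \ref{convex}).

Two old constructions enter the proof. The first is Uspenskij's observation \cite{U83} that every space $T$ is a factor of a homogeneous space. His space consists of all functions from a large set to $T$ which assume every value the largest possible number of times, and permutations of coordinates act on it transitively. To obtain a coset space one needs more: nearby points must be carried to each other by transformations close to the identity. The exchange of two coordinates does not qualify, since it moves some other points far. We would like to exchange two coordinates only when they are close, and to do this continuously.

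Here the second construction comes in, the space of step functions of Hartman and Mycielski \cite{HM}. Two step functions can be exchanged gradually, on a growing part of their domain, and the distance between them stays constant in the process. The extent of the exchange may therefore depend on this distance without any loss of invertibility (Proposition \ref{exchange}). This is the new ingredient of the proof.

Our coset spaces are not compact. We do not settle the stronger form of the question, in which the ambient homogeneous space is itself required to be compact. We show that a positive answer to it would produce homogeneous compacta of arbitrarily large cellularity, and so would solve van Douwen's problem (Corollary \ref{douwen}).

\section{Coset spaces and groups of uniform automorphisms}

\subsection{}
All spaces and groups are Hausdorff and non-empty, and actions of topological groups are jointly continuous. For a uniform space $X$, let $\D(X)$ be the family of all uniformly continuous pseudometrics on $X$ bounded by $1$. Let $u(X)$ be the least infinite cardinal $\tau$ such that the uniformity is generated by at most $\tau$ of them.

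Denote by $\Aut(X)$ the group of all uniform automorphisms of $X$. For $d\in\D(X)$ and $\e>0$ put
\[
V[d;\e]=\{p\in\Aut(X) : d(px,x)\leq\e \mbox{ for all } x\in X\}.
\]
These sets are symmetric and satisfy
\[
V[d;\e/2]^2\subseteq V[d;\e],\qquad q\,V[d^q;\e]\,q^{-1}=V[d;\e],
\]
where $q\in\Aut(X)$ and $d^q(x,x')=d(qx,qx')$. Hence they form a neighbourhood basis at the identity of a group topology, that of {\bf uniform convergence}. It suffices to let $d$ run over a directed family generating the uniformity. In particular, the character of $\Aut(X)$ is at most $u(X)$.

A {\bf bounded action} of a topological group $G$ on $X$ is an action given by a continuous homomorphism $G\to\Aut(X)$. Every action on a compact space is bounded. Conversely, a bounded action extends continuously to the Samuel compactification \cite{B,dV}. Thus a $G$-space is $G$-Tychonoff if and only if the action is bounded for some compatible uniformity.

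\subsection{}
Let $H$ be a closed subgroup of a topological group $P$. The {\bf right uniformity} on $P/H$ has as a basis the sets
\begin{equation}\label{right}
\widetilde V=\{(y,vy) : y\in P/H,\ v\in V\},
\end{equation}
where $V$ runs over the neighbourhoods of the identity. It generates the quotient topology, and the action of $P$ on $P/H$ is bounded for it \cite{dV}. Coset spaces will always carry this uniformity.

\begin{defin}
Say that a uniform space $Y$ has the {\bf uniform Effros property} if
\begin{enumerate}
\item[(i)] the group $\Aut(Y)$ acts transitively on $Y$, and
\item[(ii)] for every neighbourhood $V$ of the identity in $\Aut(Y)$ there is an entourage $U$ of $Y$ such that $y'\in Vy$ whenever $(y,y')\in U$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{coset}
Let $Y$ have the uniform Effros property, and let $H$ be the stabilizer in $\Aut(Y)$ of a point $y_0$. Then $pH\mapsto py_0$ is an equivariant uniform isomorphism of $\Aut(Y)/H$ onto $Y$.
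\end{lemma}

\begin{proof}
The subgroup $H$ is closed, and the map is an equivariant bijection by (i). Use it to identify the two sets. If $V=V[d;\e]$, then the set $\widetilde V$ from (\ref{right}) is contained in $\{(y,y') : d(y,y')\leq\e\}$. So the right uniformity is finer than the given one. Condition (ii) states the converse.
\end{proof}

\section{Small exchanges in Hartman--Mycielski spaces}

\subsection{}
We first isolate the property on which the construction depends.

\begin{defin}\label{small}
A uniform space $T$ {\bf has small exchanges} if for every $d\in\D(T)$ and every $\e>0$ there are an entourage $U$ of $T$ and a uniform automorphism $\theta$ of $T\times T$ such that
\begin{enumerate}
\item[(E1)] $\theta(s,t)=(t,s)$ whenever $(s,t)\in U$;
\item[(E2)] for all $s,t\in T$, the first coordinate $s'$ of $\theta(s,t)$ satisfies $d(s,s')\leq\e$.
\end{enumerate}
\end{defin}

It is enough to verify this for $d$ in a directed family generating the uniformity.

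\begin{example}\label{nonarch}
Suppose the uniformity of $T$ has a basis of equivalence relations, as is the case for a zero-dimensional compactum. Choose such a relation $U$ on which $d\leq\e$. Let $\theta$ interchange the coordinates on $U$ and be the identity outside $U$. Membership of a pair in $U$ depends only on the $U$-classes of its coordinates, so the involution $\theta$ is uniformly continuous. Thus $T$ has small exchanges.
\end{example}

\subsection{}
Let $X$ be a uniform space. Following \cite{HM}, denote by $S(X)$ the set of all {\bf step functions} $\varphi\colon[0,1)\to X$. These are the functions constant on each interval $[r_i,r_{i+1})$ of some partition $0=r_0<\dots<r_k=1$. Equip $S(X)$ with the uniformity generated by the directed family of pseudometrics
\[
\bar d(\varphi,\psi)=\int_0^1 d(\varphi(r),\psi(r))\,dr,\qquad d\in\D(X).
\]
Two distinct step functions take distinct constant values on some interval, so $S(X)$ is Hausdorff. We identify the points of $X$ with constant functions.

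\begin{lemma}\label{hm}
The space $X$ is a closed uniform subspace of $S(X)$, and $u(S(X))=u(X)$. The formula $\bar g\varphi=g\circ\varphi$ defines an embedding of topological groups $\Aut(X)\hookrightarrow\Aut(S(X))$.
\end{lemma}

\begin{proof}
The restriction of $\bar d$ to $X$ is $d$. Suppose $\varphi$ takes distinct values $x_1,x_2$ on intervals of length at least $c>0$, and choose $d$ with $d(x_1,x_2)>0$. Then $\bar d(\varphi,x)\geq c\,d(x_1,x_2)$ for all $x\in X$. Hence $X$ is closed.

Let $d,e\in\D(X)$ be such that $e(x,x')\leq\delta$ implies $d(x,x')\leq\e$. Then $d\leq\e+e/\delta$, and so $\bar d\leq\e+\bar e/\delta$. It follows that any directed generating family for $X$ yields one for $S(X)$, and $u(S(X))=u(X)$.

Finally, $\bar d(\bar g\varphi,\bar g\psi)=\overline{d^g}(\varphi,\psi)$, so $\bar g$ is uniformly continuous, and the same applies to its inverse. The homomorphism $g\mapsto\bar g$ is a topological embedding because
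\[
\sup_{\varphi\in S(X)}\bar d(\bar g\varphi,\varphi)=\sup_{x\in X}d(gx,x).\qedhere
\]
\end{proof}

\begin{prop}\label{exchange}
For every uniform space $X$, the space $S(X)$ has small exchanges.
\end{prop}

\begin{proof}
Fix $d\in\D(X)$ and $\e>0$. For $a\in[0,1]$, let $\theta_a(\varphi,\psi)$ be the pair obtained by interchanging the restrictions of $\varphi$ and $\psi$ to $[0,a)$. Each $\theta_a$ is an involution of $S(X)\times S(X)$. At every $r$ it preserves the unordered pair $\{\varphi(r),\psi(r)\}$. Therefore
\begin{equation}\label{invariant}
\theta_a(\varphi,\psi)=(\varphi',\psi')\quad\Longrightarrow\quad
\bar d(\varphi',\psi')=\bar d(\varphi,\psi).
\end{equation}
Let $h\colon[0,\infty)\to[0,1]$ be equal to $1$ on $[0,\e/2]$, equal to $0$ on $[\e,\infty)$, and affine in between. Define
\[
\theta(\varphi,\psi)=\theta_a(\varphi,\psi),\quad\mbox{where } a=h(\bar d(\varphi,\psi)).
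\]
By (\ref{invariant}), a pair and its image under $\theta$ have the same value of $a$. Hence $\theta$ is an involution.

To check uniform continuity, let $\theta(\varphi_i,\psi_i)=(\varphi_i',\psi_i')$ for $i=1,2$, with parameters $a_1,a_2$. The function $h$ is $(2/\e)$-Lipschitz, so
\[
|a_1-a_2|\leq\frac2\e\left(\bar d(\varphi_1,\varphi_2)+\bar d(\psi_1,\psi_2)\right).
\]
Outside the interval between $a_1$ and $a_2$, the pair $(\varphi_1'(r),\varphi_2'(r))$ equals either $(\varphi_1(r),\varphi_2(r))$ or $(\psi_1(r),\psi_2(r))$. Thus for every $e\in\D(X)$
\[
\bar e(\varphi_1',\varphi_2')\leq\bar e(\varphi_1,\varphi_2)+\bar e(\psi_1,\psi_2)+|a_1-a_2|.
\]
The same bound holds for $\bar e(\psi_1',\psi_2')$. So $\theta$ is a uniform automorphism.

If $\bar d(\varphi,\psi)\leq\e/2$, then $a=1$, which gives (E1). For (E2), write $\theta(\varphi,\psi)=(\varphi',\psi')$. If $\bar d(\varphi,\psi)\geq\e$, then $\varphi'=\varphi$. Otherwise $\bar d(\varphi,\varphi')\leq\bar d(\varphi,\psi)<\e$.
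\end{proof}

\section{Homogenization}

\subsection{Uniform spaces as factors of coset spaces}
The space in the next proof is a variant of Uspenskij's space \cite{U83}. We arrange its coordinates in countably many levels in order to keep $u(Y)$ small.

\begin{thm}\label{factor}
Let $T$ be a uniform space with small exchanges. There is a uniform space $Z$ such that $Y=T\times Z$ has the uniform Effros property and $u(Y)=u(T)$.
\end{thm}

\begin{proof}
1. {\it The space.} Let $\kappa=\max\{|T|,\aleph_0\}$ and $\Lambda=\omega\times\kappa$. Call $\Lambda_n=\{n\}\times\kappa$ the $n$-th level, and write $\Lambda_{<n}$ for the union of the preceding levels. A function $y\colon\Lambda\to T$ is {\it full at level} $n$ if every $t\in T$ has exactly $\kappa$ preimages in $\Lambda_n$.

Let $Y$ consist of all functions that are full at all but finitely many levels. It is non-empty, as $|T|\cdot\kappa=\kappa$. Give $Y$ the uniformity generated by the directed family
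\[
d_n(y,y')=\sup_{\lambda\in\Lambda_{<n}}d(y(\lambda),y'(\lambda)),\qquad d\in\D(T),\ n\geq1.
\]
It is Hausdorff, and $u(Y)\leq u(T)$.

Membership in $Y$ is unaffected by changes on finitely many levels. Fix $\lambda_0\in\Lambda_0$, and let $Z$ be the set of restrictions of elements of $Y$ to $\Lambda\setminus\{\lambda_0\}$, with the analogous uniformity. Then
\[
y\mapsto\left(y(\lambda_0),\,y|_{\Lambda\setminus\{\lambda_0\}}\right)
\]
is a uniform isomorphism of $Y$ onto $T\times Z$. In particular, $u(Y)=u(T)$.

\smallskip
2. {\it Permutations of coordinates.} We claim that if $y,y'\in Y$ agree on $\Lambda_{<N}$, where $N\geq0$, then there is a $q\in\Aut(Y)$ with
\begin{equation}\label{rearr}
qy=y'\quad\mbox{and}\quad (qw)|_{\Lambda_{<N}}=w|_{\Lambda_{<N}}\mbox{ for all }w\in Y.
\end{equation}
Choose $M\geq N$ so that $y$ and $y'$ are both full at all levels $n\geq M$. On each of the sets
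\[
\Lambda_N\cup\dots\cup\Lambda_M,\quad \Lambda_{M+1},\quad \Lambda_{M+2},\quad\dots
\]
both functions assume every value exactly $\kappa$ times. So there is a permutation $\pi$ of $\Lambda$ which preserves each of these sets, fixes $\Lambda_{<N}$ pointwise, and satisfies $y\circ\pi=y'$. Put $qw=w\circ\pi$. This is a bijection of $Y$ preserving $d_n$ for all $d$ and all $n>M$. Hence $q\in\Aut(Y)$, and (\ref{rearr}) holds.

Taking $N=0$, we see that $\Aut(Y)$ is transitive.

\smallskip
3. {\it Exchanges of coordinates.} Let $V=V[d_N;\e]$ be a basic neighbourhood of the identity in $\Aut(Y)$. Choose $U$ and $\theta$ for $d$ and $\e$ as in Definition \ref{small}. The pairs $(y,y')$ satisfying
\begin{equation}\label{close}
(y(\lambda),y'(\lambda))\in U\quad\mbox{for all }\lambda\in\Lambda_{<N}
\end{equation}
form an entourage of $Y$. Fix such a pair. We have to show that $y'\in Vy$.

Choose a level $M\geq N$ at which $y$ is full. Every $t\in T$ has at most $\kappa$ preimages under $y'$ in $\Lambda_{<N}$, and exactly $\kappa$ preimages under $y$ in $\Lambda_M$. So there is an injection $j\colon\Lambda_{<N}\to\Lambda_M$ with
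\[
y(j(\lambda))=y'(\lambda)\quad\mbox{for all }\lambda\in\Lambda_{<N}.
\]
The two-element sets $\{\lambda,j(\lambda)\}$ are pairwise disjoint. For $w\in Y$ define $pw$ by
\[
\bigl((pw)(\lambda),\,(pw)(j(\lambda))\bigr)=\theta\bigl(w(\lambda),\,w(j(\lambda))\bigr),\qquad\lambda\in\Lambda_{<N},
\]
leaving all other coordinates as they are. Only finitely many levels are affected, so $pw\in Y$. The map $p$ is a bijection, whose inverse is defined in the same way from $\theta^{-1}$.

Let $e\in\D(T)$ and $\eta>0$. Since $\theta$ is uniformly continuous, there are $e'\geq e$ in $\D(T)$ and $0<\delta\leq\eta$ with the following property: if two pairs are coordinatewise within $\delta$ for $e'$, then their images under $\theta$ are coordinatewise within $\eta$ for $e$. For every $n>M$ this gives
\[
e'_n(w,w')\leq\delta\quad\Longrightarrow\quad e_n(pw,pw')\leq\eta.
\]
Thus $p$ is uniformly continuous, and likewise $p^{-1}$. By (E2), we have $p\in V$.

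\smallskip
4. By (\ref{close}), (E1) and the choice of $j$, the functions $py$ and $y'$ agree on $\Lambda_{<N}$. Step 2 provides a $q\in\Aut(Y)$ which sends $py$ to $y'$ and changes no coordinate in $\Lambda_{<N}$. Then
\[
d_N(qpw,w)=d_N(pw,w)\leq\e\quad\mbox{for all }w\in Y.
\]
So $qp\in V$ and $qpy=y'$, as required.
\end{proof}

\begin{remark}
Some assumption on $T$ is necessary; obstructions of the following kind appear in \cite{vM}. Let $T$ be the plane compactum formed by the segment $L=[0,1]\times\{0\}$ and the points $t_n=(0,1/n)$. Suppose $T\times Z$ is a coset space of a group $P$, and fix $z\in Z$. Every neighbourhood of the identity in $P$ contains an element sending $((0,0),z)$ to some $(t_n,z)$. By connectedness, this element maps all of $L\times\{z\}$ into $\{t_n\}\times Z$. This contradicts the continuity of the action at $((1,0),z)$.
\end{remark}

\subsection{The embedding theorem}
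Uspenskij \cite{U08} has shown that every metric space embeds into a homogeneous one in such a way that its isometry group embeds as well. Here is a counterpart for uniform spaces and the topology of uniform convergence.

\begin{thm}\label{uniform}
Every uniform space $X$ is a closed uniform subspace of a space $Y$ with the uniform Effros property, such that $u(Y)=u(X)$ and there is an embedding of topological groups
\[
\Aut(X)\ni g\mapsto\hat g\in\Aut(Y),\qquad \hat g|_X=g.
\]
\end{thm}

\begin{proof}
By Proposition \ref{exchange}, Theorem \ref{factor} applies to $T=S(X)$. Let $Y=S(X)\times Z$ be the resulting space. Fix $z_0\in Z$, identify $X$ with $X\times\{z_0\}$, and put $\hat g=\bar g\times\mathrm{Id}_Z$. The map $p\mapsto p\times\mathrm{Id}_Z$ is a topological embedding of $\Aut(S(X))$ into $\Aut(Y)$. All the assertions now follow from Lemma \ref{hm}.
\end{proof}

\begin{thm}\label{main}
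Let a topological group $G$ act boundedly on a uniform space $X$. Then there exist a topological group $P$ containing $G$ as a closed subgroup, a closed subgroup $H$ of $P$, and a $G$-equivariant uniform embedding of $X$ onto a closed subspace of $P/H$. Moreover, the character of $P$ satisfies $\chi(P)\leq\max\{\chi(G),u(X)\}$.
\end{thm}

\begin{proof}
Take $Y$ from Theorem \ref{uniform}, and let $\rho\colon G\to\Aut(Y)$ be the composition of the action with $g\mapsto\hat g$. Put $P=G\times\Aut(Y)$, acting on $Y$ through the second factor. Since $\rho$ is continuous, $g\mapsto(g,\rho(g))$ identifies $G$ with a closed subgroup of $P$. The action of this subgroup on $Y$ extends the given action on $X$.

Let $H_0$ be the stabilizer of a point of $Y$ in $\Aut(Y)$, and let $H=G\times H_0$. By Lemma \ref{coset}, there are equivariant uniform isomorphisms
\[
P/H\cong\Aut(Y)/H_0\cong Y.
\]
Finally, $\chi(\Aut(Y))\leq u(Y)=u(X)$.
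\end{proof}

\begin{corol}\label{answer}
Let $G$ be any topological group. A $G$-space is homogenizable if and only if it is $G$-Tychonoff. In particular, every compact $G$-space is homogenizable.
\end{corol}

\begin{proof}
The action on a $G$-Tychonoff space is bounded for the uniformity induced from an equivariant compactification, so Theorem \ref{main} applies. Conversely, the action of $P$ on $P/H$ is bounded. So is the action of a subgroup $G$ on an invariant subspace, which is therefore $G$-Tychonoff.
\end{proof}

\subsection{Refinements}
For two classes of compact $G$-spaces the construction gives more than an embedding.

\begin{corol}\label{zero}
Let $X$ be a zero-dimensional compact $G$-space. There is a space $Z$, with the trivial action of $G$, such that the $G$-space $X\times Z$ is a coset space of a topological group containing $G$.
\end{corol}

\begin{proof}
By Example \ref{nonarch}, Theorem \ref{factor} applies directly to $T=X$. Define $P$ and $H$ as in the proof of Theorem \ref{main}.
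\end{proof}

\begin{corol}\label{convex}
Let $G$ act by affine maps on a compact convex subset $X$ of a locally convex space. Then $X$ is a $G$-equivariant retract of a coset space of a topological group containing $G$.
\end{corol}

\begin{proof}
For $\varphi\in S(X)$, the integral $b(\varphi)=\int_0^1\varphi(r)\,dr$ is a finite convex combination of points of $X$. The map $b$ is equivariant and is the identity on $X$. It is continuous, since every continuous seminorm $\nu$ is bounded on $X-X$ and satisfies
\[
\nu(b(\varphi)-b(\psi))\leq\int_0^1\nu(\varphi(r)-\psi(r))\,dr.
\]
Compose $b$ with the projection $S(X)\times Z\to S(X)$.
\end{proof}

One can also improve the ambient group. Recall that a topological group is {\bf extremely amenable} if each of its actions on a compact space has a fixed point. Pestov \cite[Cor.~6.7]{P}, using a theorem of Uspenskij \cite{U08}, has proved that every topological group is a topological subgroup of an extremely amenable one.

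\begin{corol}
Every $G$-Tychonoff space embeds equivariantly into a coset space of an extremely amenable group containing $G$.
\end{corol}

\begin{proof}
Let $P$ and $H$ be as in Theorem \ref{main}. Embed $P$ into an extremely amenable group $P'$, and let $H'$ be the closure of $H$ in $P'$. The natural map $P/H\to P'/H'$ is equivariant and uniformly continuous. It is injective because $H'\cap P=H$.

Let $V$ be a neighbourhood of the identity in $P'$, and let $p_1,p_2\in P$. The closure $p_2H'$ of $p_2H$ is contained in $Vp_2H$. So $p_1\in Vp_2H'$ implies $p_1\in V^2p_2H$, and hence $p_1\in(V^2\cap P)p_2H$. Thus the map is a uniform embedding.
\end{proof}

\section{Orthogonal groups and cellularity}

\subsection{}
We now explain why a cube could not have been used. Without a group action, every compactum embeds into a Tychonoff cube, which has countable cellularity. In the presence of an action, the group alone may force the cellularity of the ambient space to be large.

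\begin{thm}\label{cell}
Let $\kappa$ be an infinite cardinal, and let $G$ be the orthogonal group of the real Hilbert space $\ell_2(\kappa)$, with the strong operator topology. Every Hausdorff space on which $G$ acts non-trivially contains $\kappa$ pairwise disjoint non-empty open sets.
\end{thm}

\begin{proof}
Suppose $K$ is a counterexample. Choose $k\in K$ and $g_0\in G$ with $g_0k\neq k$. By continuity of the action, there are open sets $A\ni k$ and $B\ni g_0k$ and a neighbourhood $W$ of the identity such that $A\cap WB=\emptyset$. We may assume that
\[
W=\{g\in G : \|ge_i-e_i\|<\delta,\ i=1,\dots,n\}
\]
for some $\delta>0$ and some orthonormal $n$-frame $e=(e_1,\dots,e_n)$.

For every orthonormal $n$-frame $a$, define the open sets
\[
A_a=\bigcup\{gA : ge=a\},\qquad B_a=\bigcup\{gB : ge=a\}.
\]
Then $gA_a=A_{ga}$ and $gB_a=B_{ga}$. Call a pair of frames $(a,b)$ {\it linked} if $A_a\cap B_b\neq\emptyset$. The pair $(e,g_0^{-1}e)$ is linked, as witnessed by $k$. On the other hand,
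\begin{equation}\label{far}
(a,b)\mbox{ is linked}\quad\Longrightarrow\quad\max_i\|a_i-b_i\|\geq\delta.
\end{equation}
Indeed, otherwise $ge=a$ and $he=b$ would imply $g^{-1}h\in W$, and so $gA\cap hB=\emptyset$.

Let $(a,b)$ be linked, let $F$ be the span of the two frames, and let $R$ be the orthogonal projection onto a subspace $E$ of $F$. We claim that there is a linked pair $(a',b')$ with
\begin{equation}\label{amalgam}
\langle a_i',b_j'\rangle=\langle Ra_i,Rb_j\rangle\quad\mbox{for all }i,j.
\end{equation}
Choose elements $g_\alpha\in G$, $\alpha<\kappa$, which fix $E$ pointwise and map $F\ominus E$ onto pairwise orthogonal subspaces. By assumption, the non-empty open sets $g_\alpha(A_a\cap B_b)$ are not pairwise disjoint. Hence $(g_\alpha a,g_\beta b)$ is linked for some $\alpha\neq\beta$. This pair satisfies (\ref{amalgam}).

Taking $E=\{0\}$, we obtain a linked pair of mutually orthogonal frames. Now let $(a,b)$ be any linked pair whose matrix $(\langle a_i,b_j\rangle)$ is $t$ times the identity. Let $E$ be spanned by the vectors $a_i+b_i$. Every $a_i-b_i$ is orthogonal to $E$, so
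\[
Ra_i=Rb_i=\tfrac12(a_i+b_i).
\]
By (\ref{amalgam}), there is a linked pair of the same kind with $t$ replaced by $(1+t)/2$. Starting from $t=0$, after $m$ steps we reach a linked pair with $\|a_i-b_i\|^2=2^{1-m}$ for all $i$. For large $m$ this contradicts (\ref{far}).
\end{proof}

\subsection{}
The closed unit ball of $\ell_2(\kappa)$ with the weak topology is a compact space on which the orthogonal group acts continuously and non-trivially. Tychonoff cubes, compact groups and dyadic compacta all have countable cellularity. This gives the following.

\begin{corol}\label{cubes}
If $\kappa$ is uncountable, then every action of the orthogonal group of $\ell_2(\kappa)$ on a Tychonoff cube, on the underlying space of a compact group, or on a dyadic compactum is trivial. In particular, the weak unit ball of $\ell_2(\kappa)$ embeds equivariantly into none of these spaces. \qed
\end{corol}

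Van Douwen's problem asks whether a homogeneous compactum can have cellularity greater than $2^{\aleph_0}$; see \cite{AvM}. To our knowledge it remains open.

\begin{corol}\label{douwen}
Suppose that, for every topological group $G$, every compact $G$-space embeds equivariantly into a compact $G$-space which is topologically homogeneous. Then there exist homogeneous compacta of arbitrarily large cellularity. \qed
\end{corol}

\section{Concluding remarks}

Theorem \ref{main} bounds the character of the ambient group, but our construction does not preserve weight: it stores every point of $S(X)$ in infinitely many coordinates. For second-countable $G$ and compact metrizable $X$, the Hilbert cube provides a second-countable $P$. We do not know whether, for uncountable $\tau$, the group $P$ can be chosen of weight $\tau$ whenever $G$ and $X$ have weight at most $\tau$.

We also do not know whether the coset space can be made compact. By Theorem \ref{cell}, a natural test case is the weak unit ball of $\ell_2(\aleph_1)$ under the orthogonal group.

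\end{document}
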